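\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Comparison Principle for Default Cascades on Graphs}
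\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness and convergence theorems of Guo and Yan for particles that interact through hitting times on a locally finite graph. In a physical solution, every finite set of defaulting particles has a member whose default needs no help from the others. This property passes to local limits, and it implies a comparison principle when fragile particles do not percolate. Existence, uniqueness and both inequalities in the convergence of default times follow from this one principle. The argument is pathwise and uses no default trees, no localization of the approximating systems and no tightness estimates.
\end{abstract}

\section{Introduction}\label{sec:intro}
When a bank fails, its creditors take losses, and some of them may fail at the same instant. A shock can therefore travel arbitrarily far through a financial network in no time, and it is not clear that the fate of a bank can be approximated by looking at a bounded part of the network. Guo and Yan \cite{GY} proved that it can, provided that the banks close to default do not percolate. The purpose of this paper is to give a simpler proof of their results.

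Let $G=(V,E)$ be a countable, locally finite directed graph without loops, and let $N_G^-(v)$ be the set of in-neighbors of $v$. The system of \cite{GY} is
\begin{equation}\label{eq:system}
\begin{aligned}
X_v(t)&=x_v+Z_v(t)-\sum_{u\in N_G^-(v)}c_{uv}\bone_{\{u\in D_t\}},\quad v\in V,\\
D_t&=\big\{v\in V:\,\inf_{s\in[0,t]}X_v(s)\le0\big\}.
\end{aligned}
\end{equation}
Here $x_v\ge0$ is the initial capital of bank $v$, the weight $c_{uv}\ge0$ is its exposure to $u$, and $D_t$ is the set of banks in default at time $t$. Time is extended to $[-1,\infty)$, with $Z_v(t)=0$ and $D_t=\emptyset$ for $t<0$. As in \cite{GY}, every noise path $Z_v$ is c\`adl\`ag and has \emph{no upward jumps}. We call such a tuple $(G,c,x,Z)$ a \emph{configuration}, and we abbreviate
\[
Y_v:=x_v+Z_v,\qquad c_v(A):=\sum_{u\in A\cap N_G^-(v)}c_{uv}\quad(A\subset V),
\]
so that $X_v(t)=Y_v(t)-c_v(D_t)$.

The system \eqref{eq:system} may have several solutions, since the banks on a cycle can bring each other down without outside cause. There are two natural ways to select one.

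\begin{definition}\label{def:physical}
A solution $(X,D)$ is \emph{minimal} if $D_t\subset\tilde D_t$ for all $t$ and all solutions $(\tilde X,\tilde D)$. It is \emph{physical} if $t\mapsto\bone_{\{v\in D_t\}}$ is right-continuous for each $v$ and, whenever $D_t$ differs from $D_{t-}:=\bigcup_{s<t}D_s$, we have $D_t=\bigcup_{k\ge0}D_t^{(k)}$, where
\begin{equation}\label{eq:cascade}
D_t^{(0)}:=D_{t-},\qquad D_t^{(k+1)}:=D_t^{(k)}\cup\big\{v:\,Y_v(t)\le c_v(D_t^{(k)})\big\}.
\end{equation}
The \emph{default times} of a physical solution are $\tau_v:=\inf\{t\ge0:\,v\in D_t\}$.
\end{definition}

This is the definition in \cite{GY}, with the index $k$ shifted by one. In what follows, a \emph{component} of a vertex set is a connected component of the induced subgraph, with edge directions ignored.

\begin{definition}\label{def:robust}
The set of \emph{fragile} vertices at time $t\ge0$ is
\[
F_t:=\{v:\,Y_v(t-)\ge0\ \text{ and }\ Y_v(t)\le c_v(V)\},
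\]
and $F_I:=\bigcup_{t\in I}F_t$ for an interval $I$. Given $\delta\ge0$, a configuration is \emph{$\delta$-robust} if, for every $t\ge0$, all components of $F_{[t,t+\delta]}$ are finite. It is \emph{robust} if it is $0$-robust. For a random configuration, these properties are required to hold almost surely.
\end{definition}

A random configuration has its vertices labeled by integers and is defined on a probability space with a complete filtration $(\cF_t)$, such that $(G,c,x)$ is $\cF_0$-measurable and $Z$ is adapted. The convergence theorems use one more standing assumption of \cite{GY}.

\begin{assumption}[Downward crossing]\label{ass:crossing}
For every vertex $v$ and every stopping time $\rho$, almost surely on $\{\rho<\infty\}$,
\[
\inf_{s\in[0,h]}Z_v(\rho+s)<Z_v(\rho)\quad\text{for all }h>0.
\]
\end{assumption}

We prove the following three statements, which contain Theorems 1.10, 1.11 and 1.12 of \cite{GY}. The space $\cG_*[\cY]$ of marked graphs and the path space $\cD$ are recalled in Section~\ref{sec:prelim}.

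\begin{theorem}[Well-Posedness]\label{thm:1}
Every robust configuration has a minimal solution, which is physical and, in the random case, adapted. If the configuration is $\delta$-robust for some $\delta>0$, there is no other physical solution.
\end{theorem}

\begin{theorem}[Convergence of Physical Solutions]\label{thm:2}
Let $(G,c,x,Z)$ be a random configuration that is $\delta$-robust for some $\delta>0$ and satisfies Assumption~\ref{ass:crossing}, and let $(X,D)$ be its physical solution. Let $(X^n,D^n)$ be any physical solutions of random configurations $(G_n,c^n,x^n,Z^n)$. If $\cL(G_n,c^n,x^n,Z^n)\to\cL(G,c,x,Z)$ in $\cP(\cG_*[\RR\times\cD])$, then
\[
\cL(G_n,X^n,D^n)\to\cL(G,X,D)\quad\text{in }\cP(\cG_*[\cD^2]).
\]
\end{theorem}

\begin{theorem}[Convergence of Empirical Measures]\label{thm:3}
Let $(G,c,x,Z)$ and $(X,D)$ be as in Theorem~\ref{thm:2}, and let $o$ be the root of $G$. If finite random configurations $(G_n,c^n,x^n,Z^n)$ converge to $(G,c,x,Z)$ in probability in the local weak sense, then their physical solutions $(G_n,X^n,D^n)$ converge to $(G,X,D)$ in the same sense. Moreover,
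\[
\mu^n:=\frac1{|V_n|}\sum_{v\in V_n}\delta_{(X_v^n,\tau_v^n)}\to\cL(X_o,\tau_o)\quad\text{in probability in }\cP(\cD\times[0,\infty]).
\]
\end{theorem}

\begin{remark}
In \cite{GY}, the approximating configurations are also assumed to be robust and to satisfy Assumption~\ref{ass:crossing}. Their robustness guarantees, by Theorem~\ref{thm:1}, that physical solutions $(X^n,D^n)$ exist. Neither hypothesis is needed for convergence. We allow any choice of $(X^n,D^n)$ because uniqueness can fail for $\delta=0$; see Example~\ref{ex:nonunique}.
\end{remark}

The main difficulty is that the recursion \eqref{eq:cascade} does not pass to the limit, since the first cause of a default in $G_n$ may move off to infinity. The proof in \cite{GY} rules this out. It attaches a tree of causes to each default, and it builds, backward over time windows, a finite set that contains the trees of all but finitely many approximating systems. It then proves tightness of the solutions and identifies their limit points by estimates along these trees.

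We do not follow a default back to its cause. We keep only the following consequence of \eqref{eq:cascade}: \emph{every finite set of defaulting banks has a member whose default is justified by its own noise and by losses from outside the set.} For each set, this condition involves finitely many non-strict inequalities, so it passes to the limit (Lemma~\ref{lem:stability}). It is also enough for a comparison principle (Lemma~\ref{lem:comparison}), which is proved by testing it on one finite component of the set where the comparison fails. We apply this principle four times: for existence, for uniqueness, and for each of the two inequalities in $\tau_v^n\to\tau_v$. No result of \cite{GY} is used. The outside tools are the portmanteau theorem and the facts about the $M_1$ topology listed in Appendix~\ref{sec:M1}.

After a discussion of earlier work, Section~\ref{sec:prelim} fixes the notation. The two lemmas are proved in Section~\ref{sec:comparison}, and Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3} in Sections~\ref{sec:wellposed}, \ref{sec:convergence} and \ref{sec:empirical}. Section~\ref{sec:discussion} comments on the robustness hypothesis.

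\subsection{Related literature}
The computation of defaults in rounds goes back to Eisenberg and Noe \cite{EN}, and Amini, Cont and Minca \cite{ACM} analyzed such cascades on sparse random graphs. In mean-field models with hitting times, physical solutions and the joint use of the $M_1$ topology and the crossing property are due to Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}. Cuchiero, Rigger and Svaluto-Ferro \cite{CRS} constructed minimal solutions by monotone iteration and showed that they are physical.

On sparse graphs, the framework for convergence is that of Lacker, Ramanan and Wu \cite{LRW}. Percolation over short time windows was used to localize particle systems by Harris \cite{Harris} and, through causal chains, by Ganguly and Ramanan \cite{GR}. More recently, Dhara, Pandey and Schulman \cite{DPS} characterized when the outcome of a deletion cascade is determined by the local limit, and Amini and Wu \cite{AW} studied local weak limits of network equilibria. For the system \eqref{eq:system}, we know of no proof of the above theorems other than that of \cite{GY}.

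Several of our ingredients are borrowed. The condition on finite sets is a timed version of the absence of \emph{unfounded sets} in logic programming, a notion of Van Gelder, Ross and Schlipf \cite{VRS}; see also the loop formulas of Lin and Zhao \cite{LZ}. Deducing convergence from stability and comparison is the method of Barles and Perthame \cite{BP} and Barles and Souganidis \cite{BS} for viscosity solutions. From \cite{GY} we keep the monotone iteration and the verification of \eqref{eq:cascade} (Propositions 3.1 and 3.8 there), the use of the crossing property at a single vertex (Step 3 of Lemma 3.14), and the reduction of Theorem~\ref{thm:3} to Theorem~\ref{thm:2}. The arguments with finite fragile components in \cite[Propositions 3.7 and 3.11]{GY} are the closest precursors of our comparison principle. Our contribution is to prove comparison under a hypothesis that is stable under limits, which removes the need to localize the approximating systems.

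\section{Preliminaries and Notations}\label{sec:prelim}
\subsection{Elementary notations}
We write $\cL(\xi)$ for the law of $\xi$, and $\cP(\cY)$ for the probability measures on $\cY$ with the weak topology. The space $\cD$ of c\`adl\`ag functions on $[-1,\infty)$ carries the $M_1$ topology.

A \emph{schedule} is a vector $\sigma\in[0,\infty]^V$. We put $[\sigma\le t]:=\{v\in V:\sigma_v\le t\}$, and define $[\sigma<t]$ likewise. A physical solution satisfies $D_t=[\tau\le t]$, and we encode $D$ by the vertex marks $\bone_{[\tau_v,\infty)}\in\cD$. A c\`adl\`ag function without upward jumps is lower semicontinuous. Hence, for every schedule $\sigma$ and vertex $v$,
\begin{equation}\label{eq:lsc}
t\mapsto Y_v(t)-c_v([\sigma\le t])\quad\text{is lower semicontinuous.}
\end{equation}
In particular, this function attains its minimum on compact intervals, and the set where it is nonpositive is closed.

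\subsection{Local convergence of marked graphs}
For a Polish space $\cY$, let $\cG_*[\cY]$ be the set of isomorphism classes of connected, locally finite, rooted directed graphs with nonnegative edge weights and vertex marks in $\cY$. The weights are dropped from $(G,X,D)$. This set carries the separable metrizable topology of local convergence \cite{LRW,GY}. A sequence converges if and only if its vertices can be relabeled so that, for some $r_n\to\infty$, the rooted ball of radius $r_n$ in the $n$th graph equals that of the limit, and the mark of each fixed vertex and the weight of each fixed edge converge. Distances ignore edge directions.

We always fix such a labeling. Convergence of configurations then gives, for every $v\in V$,
\begin{equation}\label{eq:local}
N_{G_n}^-(v)=N_G^-(v)\text{ for large }n,\qquad c_{uv}^n\to c_{uv}\text{ for }u\in N_G^-(v),\qquad Y_v^n\to Y_v\text{ in }\cD.
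\end{equation}
Since $Y_v$ has no upward jumps, Lemma~\ref{lem:M1}(a) shows that, whenever $t_n\to t\in[0,\infty)$,
\begin{equation}\label{eq:sandwich}
\text{all limit points of }Y_v^n(t_n)\text{ and of }Y_v^n(t_n-)\text{ lie in }[Y_v(t),Y_v(t-)].
\end{equation}

\subsection{Graph convergence in the local weak sense}
For a finite marked graph $H$, let $U(H)\in\cP(\cG_*[\cY])$ be the law of the component of a uniformly chosen vertex, rooted at that vertex. Finite random marked graphs $H_n$ converge \emph{in probability in the local weak sense} to a random element $H$ of $\cG_*[\cY]$ if $U(H_n)\to\cL(H)$ in probability.

\section{Main Results and Proofs}\label{sec:main}
Configurations are deterministic unless stated otherwise.

\subsection{Founded schedules and the comparison principle}\label{sec:comparison}
We separate two features of a physical solution: its defaults have a cause, and it omits no forced default.

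\begin{definition}\label{def:founded}
A schedule $\sigma$ is \emph{founded} if
\begin{enumerate}[label=(F\arabic*)]
\item $Y_v(\sigma_v-)\ge0$ whenever $\sigma_v<\infty$, and
\item every nonempty finite set $C\subset[\sigma<\infty]$ contains a vertex $v$ with
\[
Y_v(\sigma_v)\le c_v\big([\sigma\le\sigma_v]\setminus C\big).
\]
\end{enumerate}
A nondecreasing family $(D_t)_{t\ge0}$ of subsets of $V$ is \emph{closed at $(v,t)$} if
\[
Y_v(t)\le c_v(D_t)\quad\Longrightarrow\quad v\in D_t.
\]
\end{definition}

Every solution of \eqref{eq:system} is nondecreasing and closed at every $(v,t)$. If $\sigma$ is founded, then (F1) and (F2) with $C=\{v\}$ give
\begin{equation}\label{eq:fragile}
v\in F_{\sigma_v}\quad\text{whenever }\sigma_v<\infty.
\end{equation}

\begin{lemma}[Stability]\label{lem:stability}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The schedule $\tau$ of default times of a physical solution is founded.
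\item Suppose that \eqref{eq:local} holds, that $\sigma^n$ is founded for $(G_n,c^n,x^n,Z^n)$, and that $\sigma_v^n\to\sigma_v$ in $[0,\infty]$ for every $v\in V$. Then $\sigma$ is founded for $(G,c,x,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Y_v=x_v\ge0$ on $[-1,0)$ and $Y_v\ge X_v>0$ on $[0,\tau_v)$, which gives (F1). For (F2), let $t:=\min_{u\in C}\tau_u$. The set $C$ meets $D_t$ but not $D_{t-}$. So there is a least $k\ge1$ such that $D_t^{(k)}$ contains some $v\in C$. Then $\tau_v=t$ and $Y_v(t)\le c_v(D_t^{(k-1)})\le c_v(D_t\setminus C)$.

(b) Property (F1) passes to the limit by \eqref{eq:sandwich}. Let $C\subset[\sigma<\infty]$ be finite and nonempty. For large $n$ we have $C\subset[\sigma^n<\infty]$, so some $v\in C$ satisfies
\[
Y_v^n(\sigma_v^n)\le c_v^n(S),\qquad\text{where }S:=\{u\in N_G^-(v)\setminus C:\,\sigma_u^n\le\sigma_v^n\}.
\]
The pair $(v,S)$ depends on $n$ but takes finitely many values, so it is constant along a subsequence. Taking the limit along this subsequence gives $S\subset[\sigma\le\sigma_v]\setminus C$ and, by \eqref{eq:sandwich}, $Y_v(\sigma_v)\le c_v(S)$. This is (F2).
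\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let the configuration be $\delta$-robust, where $\delta\ge0$. Let $\sigma$ be a founded schedule, and let $D$ be a nondecreasing family that is closed at $(v,\sigma_v)$ whenever $\sigma_v<\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $t\ge0$ and $[\sigma<t]\subset D_t$, then $[\sigma\le s]\subset D_s$ for all $s\in[t,t+\delta]$.
\item If $\delta>0$, then $[\sigma\le s]\subset D_s$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that
\[
A:=\{v:\,t\le\sigma_v\le t+\delta,\ v\notin D_{\sigma_v}\}
\]
is empty. Suppose not, and let $C$ be a component of $A$. By \eqref{eq:fragile}, $A\subset F_{[t,t+\delta]}$, so $C$ is finite. Let $v\in C$ be given by (F2), and let $u\in[\sigma\le\sigma_v]\setminus C$ be an in-neighbor of $v$. Since $C$ is a component of $A$, we have $u\notin A$. Thus either $\sigma_u<t$, in which case $u\in D_t$, or $u\in D_{\sigma_u}$. In both cases $u\in D_{\sigma_v}$. It follows that
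\[
Y_v(\sigma_v)\le c_v\big([\sigma\le\sigma_v]\setminus C\big)\le c_v(D_{\sigma_v}).
\]
Closedness gives $v\in D_{\sigma_v}$, which contradicts $v\in A$.

(b) Start from $[\sigma<0]=\emptyset$ and apply (a) at $t=0,\delta,2\delta,\dots$
\end{proof}

\subsection{Physical and minimal solutions}\label{sec:wellposed}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Define schedules by $\theta^0\equiv\infty$ and
\begin{equation}\label{eq:iteration}
\theta_v^{k+1}:=\min\big\{t\ge0:\,Y_v(t)\le c_v([\theta^k\le t])\big\},
\end{equation}
with $\min\emptyset=\infty$. The minimum exists by \eqref{eq:lsc}. The recursion is monotone, so $\theta^k$ decreases to a schedule $\tau$. Put
\[
D_t:=\bigcup_{k\ge0}[\theta^k\le t],\qquad X_v(t):=Y_v(t)-c_v(D_t).
\]
Then $[\tau<t]\subset D_t\subset[\tau\le t]$. The family $D$ is closed at every $(v,t)$, because local finiteness gives $c_v(D_t)=c_v([\theta^k\le t])$ for large $k$.

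\medskip\noindent\textbf{Step 1: right-continuity.} Each $\theta^k$ is founded. Indeed, (F1) holds because $x_v\ge0$ and, for $k\ge1$, $Y_v>0$ on $[0,\theta_v^k)$. For (F2), let $t:=\min_{u\in C}\theta_u^k$, and let $j\in\{1,\dots,k\}$ be least such that $[\theta^j\le t]$ contains some $v\in C$. Then $t\le\theta_v^k\le\theta_v^j\le t$, so these times are equal and
\[
Y_v(t)\le c_v([\theta^{j-1}\le t])\le c_v([\theta^k\le t]\setminus C).
\]
By Lemma~\ref{lem:stability}(b) for a constant sequence of configurations, $\tau$ is founded. Lemma~\ref{lem:comparison}(a) with $\delta=0$ now gives $D_t=[\tau\le t]$ for all $t$. So $D$ is right-continuous.

\medskip\noindent\textbf{Step 2: $(X,D)$ is the minimal solution.} If $v\in D_t$, then $\theta_v^k\le t$ for some $k\ge1$, and $X_v(\theta_v^k)\le0$ by \eqref{eq:iteration}. Conversely, let $\inf_{[0,t]}X_v\le0$. By Step 1 and \eqref{eq:lsc}, the infimum is attained at some $s$, and closedness gives $v\in D_s\subset D_t$. Thus $(X,D)$ solves \eqref{eq:system}. Any solution $\tilde D$ is closed everywhere, so induction on $k$ in \eqref{eq:iteration} gives $[\theta^k\le t]\subset\tilde D_t$ for all $t$. Hence $D_t\subset\tilde D_t$.

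\medskip\noindent\textbf{Step 3: $(X,D)$ is physical.} It suffices to show that $[\theta^k\le t]\subset D_t^{(k)}\subset D_t$ for all $k$. This is clear for $k=0$; assume it for $k$. Closedness gives $D_t^{(k+1)}\subset D_t$. If $\theta_v^{k+1}<t$, then $v\in D_{t-}$. If $\theta_v^{k+1}=t$, then $Y_v(t)\le c_v([\theta^k\le t])\le c_v(D_t^{(k)})$. In both cases $v\in D_t^{(k+1)}$.

\medskip\noindent\textbf{Step 4: uniqueness.} Let $\delta>0$, and let $(\tilde X,\tilde D)$ be a physical solution. Its schedule is founded by Lemma~\ref{lem:stability}(a), so $\tilde D_t\subset D_t$ by Lemma~\ref{lem:comparison}(b). Minimality gives the reverse inclusion.

\medskip
Finally, suppose that the configuration is random. By right-continuity and \eqref{eq:lsc}, $\theta_v^{k+1}\le t$ if and only if the infimum of $Y_v(s)-c_v([\theta^k\le s])$ over $s\in([0,t]\cap\QQ)\cup\{t\}$ is nonpositive. By induction, every $\theta_v^k$ is a stopping time. Hence $(X,D)$ is adapted, and every $\tau_v$ is a stopping time by Step 1.
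\end{proof}

\subsection{Convergence of physical solutions}\label{sec:convergence}
We first prove a deterministic version of Theorem~\ref{thm:2}.

\begin{proposition}\label{prop:continuity}
Let $(G,c,x,Z)$ be $\delta$-robust for some $\delta>0$, and suppose that its physical solution $(X,D)$ satisfies
\begin{equation}\label{eq:crossing}
\inf_{s\in[0,h]}Y_v(\tau_v+s)<Y_v(\tau_v)\quad\text{for all $h>0$ and all $v$ with }\tau_v<\infty.
\end{equation}
If configurations $(G_n,c^n,x^n,Z^n)$ converge to $(G,c,x,Z)$ in $\cG_*[\RR\times\cD]$ and have physical solutions $(X^n,D^n)$, then $(G_n,X^n,D^n)\to(G,X,D)$ in $\cG_*[\cD^2]$.
\end{proposition}

\begin{proof}
We first show that $\tau_v^n\to\tau_v$ for every $v\in V$. Since $[0,\infty]^V$ is sequentially compact, we may assume that $\tau_v^n\to\sigma_v$ for every $v$, and we must prove that $\sigma=\tau$. Both $\sigma$ and $\tau$ are founded for $(G,c,x,Z)$, by Lemma~\ref{lem:stability}.

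\medskip\noindent\textbf{Step 1: $\tau\le\sigma$.} This is Lemma~\ref{lem:comparison}(b) for the schedule $\sigma$ and the solution $D_t=[\tau\le t]$.

\medskip\noindent\textbf{Step 2: $\sigma\le\tau$.} This is Lemma~\ref{lem:comparison}(b) for the schedule $\tau$ and the family $([\sigma\le t])_{t\ge0}$, once we check that this family is closed at each $(v,\tau_v)$. So let $t:=\tau_v<\infty$ and $S:=N_G^-(v)\cap[\sigma\le t]$, and suppose that $Y_v(t)\le c_v(S)$. By \eqref{eq:crossing}, there are times $s>t$, arbitrarily close to $t$, with $Y_v(s)<c_v(S)$. By right-continuity we can take them to be continuity points of $Y_v$, so that $Y_v^n(s)\to Y_v(s)$ by \eqref{eq:sandwich}. For such an $s$ and all large $n$, we have $S\subset D_s^n$ and
\[
Y_v^n(s)<c_v^n(S)\le c_v^n(D_s^n).
\]
Hence $\tau_v^n\le s$. Letting $n\to\infty$ and then $s\downarrow t$ gives $\sigma_v\le t$, as required.

\medskip\noindent\textbf{Step 3: the paths.} By Lemma~\ref{lem:M1}(b), $\bone_{[\tau_v^n,\infty)}\to\bone_{[\tau_v,\infty)}$ for every $v$. Also, for large $n$,
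\[
X_v^n=Y_v^n+\sum_{u\in N_G^-(v)}\big(-c_{uv}^n\bone_{[\tau_u^n,\infty)}\big).
\]
Each of these finitely many summands converges in $\cD$ to the corresponding summand of $X_v$, and none of the limits jumps upward. Lemma~\ref{lem:M1}(c) gives $X_v^n\to X_v$. So the marks converge at every vertex, which is the assertion.
\end{proof}

It remains to apply the usual proof of the continuous mapping theorem, which works even if the approximating solutions are not unique. We use the portmanteau theorem \cite[Theorem 2.1]{Billingsley}: on a metric space, $\nu_n\to\nu$ weakly if and only if $\limsup_n\nu_n(K)\le\nu(K)$ for every closed set $K$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The countably many $\tau_v$ are stopping times, so \eqref{eq:crossing} holds almost surely by Assumption~\ref{ass:crossing}. Let $K\subset\cG_*[\cD^2]$ be closed. Let $K'\subset\cG_*[\RR\times\cD]$ be the closure of the set of configurations that have a physical solution in $K$. By Proposition~\ref{prop:continuity}, almost surely, $(G,c,x,Z)\in K'$ implies $(G,X,D)\in K$. Therefore
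\begin{align*}
\limsup_{n\to\infty}\PP[(G_n,X^n,D^n)\in K]&\le\limsup_{n\to\infty}\PP[(G_n,c^n,x^n,Z^n)\in K']\\
&\le\PP[(G,c,x,Z)\in K']\le\PP[(G,X,D)\in K].\qedhere
\end{align*}
\end{proof}

\subsection{Convergence of empirical measures}\label{sec:empirical}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
A finite configuration is $\delta$-robust for every $\delta$, so it has a unique physical solution. By the subsequence criterion for convergence in probability, it suffices to treat deterministic finite configurations with $U(G_n,c^n,x^n,Z^n)\to\cL(G,c,x,Z)$.

Both \eqref{eq:system} and \eqref{eq:cascade} decouple over the components of $G_n$, so $(X^n,D^n)$ restricts to a physical solution on each component. Apply Theorem~\ref{thm:2} to the component of a uniformly chosen vertex of $G_n$, rooted at that vertex. It gives $U(G_n,X^n,D^n)\to\cL(G,X,D)$, which is the first claim.

Taking the marks of the root is a continuous operation. By Lemma~\ref{lem:M1}(b), $t\mapsto\bone_{[t,\infty)}$ is a continuous injection of the compact space $[0,\infty]$ into $\cD$, so it has a continuous inverse on its image. Hence $(X_o,\tau_o)$ is a continuous function of $(G,X,D)$. This function maps $U(G_n,X^n,D^n)$ to $\mu^n$, and the second claim follows.
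\end{proof}

\section{Concluding Discussion}\label{sec:discussion}
Robustness enters the proofs only through Lemma~\ref{lem:comparison}, and that lemma does not need windows of a fixed length. Suppose that for each $t\ge0$ there is $\delta(t)>0$ such that $F_{[t,t+\delta(t)]}$ has only finite components. If the inclusion in part (b) failed, the argument of part (a), applied at the infimum of the times of failure, would give a contradiction. All three theorems therefore remain true when $\delta>0$ depends on time and on the realization. On the other hand, uniqueness is false for $\delta=0$.

\begin{example}\label{ex:nonunique}
Let $V=\{1,2,\dots\}$, with an edge of weight $2$ from $m+1$ to $m$ for each $m$. Let $g_m:[0,\infty)\to[1,4]$ be smooth, equal to $4$ outside $I_m:=(\frac1{m+1},\frac1m)$, and equal to $1$ somewhere in $I_m$. Put $x_m=4$ and $Y_m=g_m+\frac12\arctan B_m$, where the $B_m$ are independent standard Brownian motions. Assumption~\ref{ass:crossing} holds by the strong Markov property and the law of the iterated logarithm. The vertex $m$ can be fragile only during $I_m$, so $|F_t|\le1$ and the configuration is robust.

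Since every $Y_m$ is positive, $D\equiv\emptyset$ is a physical solution. Now let $\sigma_m:=\min\{t:Y_m(t)\le2\}\in I_m$. As $\sigma_{m+1}<\sigma_m$, a default of $m+1$ at time $\sigma_{m+1}$ makes $m$ default exactly at time $\sigma_m$, in the first round of \eqref{eq:cascade}. So $D_t=[\sigma\le t]$ is a second physical solution.
\end{example}

\appendix
\section{The space $\cD$ and the $M_1$ topology}\label{sec:M1}
The completed graph of a c\`adl\`ag function $f$ on $[-1,T]$ is the compact curve of points $(t,y)$ with $y$ between $f(t-)$ and $f(t)$, where $f(-1-):=f(-1)$. The $M_1$ distance between two such functions is the infimum of the uniform distances between continuous, order-preserving parametrizations of their completed graphs. Convergence $f_n\to f$ in $\cD$ means convergence of the restrictions to $[-1,T]$ for every continuity point $T>0$ of $f$. The space $\cD$ is Polish, and its Borel $\sigma$-field is generated by the evaluation maps. See \cite[Chapters 11 and 12]{Whitt}.

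\begin{lemma}\label{lem:M1}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $f_n\to f$ in $\cD$ and $t_n\to t\in[0,\infty)$, then the sequences $f_n(t_n)$ and $f_n(t_n-)$ are bounded, and their limit points lie between $f(t-)$ and $f(t)$.
\item The map $(a,t)\mapsto a\bone_{[t,\infty)}$ is continuous from $\RR\times[0,\infty]$ to $\cD$.
\item If $f_n\to f$ and $g_n\to g$ in $\cD$, and $(f(t)-f(t-))(g(t)-g(t-))\ge0$ for all $t$, then $f_n+g_n\to f+g$ in $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restrict to $[-1,T]$, where $T>t$ is a continuity point of $f$. The points $(t_n,f_n(t_n))$ and $(t_n,f_n(t_n-))$ lie on the completed graph of $f_n$, so their distance to the completed graph of $f$ tends to zero. The latter is compact, and its section at $t$ is the segment between $f(t-)$ and $f(t)$.

(b) Let $(a_n,t_n)\to(a,t)$. If $T<t$, the functions vanish on $[-1,T]$ for large $n$. If $T>t$, their completed graphs on $[-1,T]$ are, for large $n$, polygonal lines through $(-1,0)$, $(t_n,0)$, $(t_n,a_n)$ and $(T,a_n)$. These points converge, and so do the piecewise linear parametrizations through them.

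(c) On a compact interval this is \cite[Theorem 12.7.3]{Whitt}. Apply it on $[-1,T]$ for arbitrarily large common continuity points $T$ of $f$ and $g$. This suffices, since $M_1$ convergence is preserved by restriction to an interval that ends at a continuity point of the limit \cite[Section 12.9]{Whitt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} H.~Amini, R.~Cont and A.~Minca. Resilience to contagion in financial networks. \emph{Math. Finance} 26 (2016), 329--365.

\bibitem{AW} H.~Amini and Z.~Wu. Local weak limits for equilibrium and risk in economic networks. arXiv:2609.27107, 2026.

\bibitem{BP} G.~Barles and B.~Perthame. Discontinuous solutions of deterministic optimal stopping time problems. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987), 557--579.

\bibitem{BS} G.~Barles and P.~E.~Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991), 271--283.

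\bibitem{Billingsley} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{CRS} C.~Cuchiero, S.~Rigger and S.~Svaluto-Ferro. Propagation of minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125 (2015), 2451--2492.

\bibitem{DPS} S.~Dhara, M.~Pandey and L.~J.~Schulman. Cascade surviving cores via local limits. arXiv:2609.16242, 2026.

\bibitem{EN} L.~Eisenberg and T.~H.~Noe. Systemic risk in financial systems. \emph{Management Sci.} 47 (2001), 236--249.

\bibitem{GR} A.~Ganguly and K.~Ramanan. Hydrodynamic limits of non-Markovian interacting particle systems on sparse graphs. arXiv:2205.01587, 2022.

\bibitem{GY} Y.~Guo and Q.~Yan. Particle systems with local interactions via hitting times and cascades on graphs. arXiv:2505.18448, 2025.

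\bibitem{Harris} T.~E.~Harris. Nearest-neighbor Markov interaction processes on multidimensional lattices. \emph{Adv. Math.} 9 (1972), 66--89.

\bibitem{LRW} D.~Lacker, K.~Ramanan and R.~Wu. Local weak convergence for sparse networks of interacting processes. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{LZ} F.~Lin and Y.~Zhao. ASSAT: computing answer sets of a logic program by SAT solvers. \emph{Artificial Intelligence} 157 (2004), 115--137.

\bibitem{VRS} A.~Van Gelder, K.~A.~Ross and J.~S.~Schlipf. The well-founded semantics for general logic programs. \emph{J. ACM} 38 (1991), 620--650.

\bibitem{Whitt} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}
\end{document}
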